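# The Black-Box Price of Constraints in Reinforcement Learning Is Θ(d log T)

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose an algorithm learns with regret $R$ when its reward is a *fixed* weighted sum of $d$ payoffs. We show that restarting it $O(d\log(T/R))$ times with suitable weights solves the constrained problem over the same $T$ rounds, with regret and constraint violation $O(dR\log(T/R))$. The reduction runs in polynomial time. It needs no resets of the environment, no Slater condition and no optimal stationary policy. A matching lower bound shows that no black-box reduction does better.

For a fixed number of constraints, this gives the minimax rate $\tilde O(\sqrt{DSAT})$ for communicating constrained MDPs. It also gives an efficient $\tilde O(\sqrt T)$ algorithm for weakly communicating linear constrained MDPs. For budgeted auctions with spacing objectives it gives regret $\tilde O(\sqrt{T/(\bar c\rho)})$, and it covers first-price auctions as well.

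## 1. Introduction

Fikioris, Kleinberg, Kolumbus, Kumar, Mansour and Tardos [1] study a bidder with budget $\rho T$ whose value for a conversion depends on the time since the previous one. For second-price auctions with mean conversion rate $\bar c$, they prove regret $\tilde O(\sqrt T/(\bar c^3\rho^4))$. They leave other auction formats open.

Their problem is a constrained Markov decision process (CMDP) learned along a single trajectory. They need a special-purpose analysis because general algorithms for this setting were much weaker than unconstrained ones. This raises a basic question: *is learning with constraints harder than learning without them?*

Lagrangian duality suggests that it is not, but the usual primal–dual method fails to show this. If the multiplier moves often, the learner faces a changing reward. If it moves rarely, it controls the constraint poorly. Even the optimal multiplier is not enough, because a policy that is optimal for the Lagrangian can violate the constraints at a linear rate.

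### Best previous results

For weakly communicating CMDPs with $S$ states, $A$ actions and one constraint, Chen, Jain and Luo [2] obtained $\tilde O(T^{2/3})$ regret and violation efficiently, and $\tilde O(\sqrt T)$ inefficiently. Yu, Bae and Lee [3] recently gave the first efficient $\tilde O(\sqrt T)$ algorithm. Its regret is
$$\tilde O\Big(\big(\mathrm{sp}_r+(1+\mathrm{sp}_c^2)/\gamma\big)S^2A\sqrt T\Big).$$
Here $\gamma$ is a known Slater constant, and $\mathrm{sp}_r,\mathrm{sp}_c$ are the bias spans of an optimal stationary policy, which is assumed to exist. For smooth concave objectives in MDPs of diameter $D$, Cheung [4] obtained $\tilde O(DS\sqrt{AT})$.

For linear CMDPs, the efficient rates are $\tilde O(T^{3/4})$ by Ghosh, Zhou and Shroff [5] and $\tilde O(T^{2/3})$ by Yu, Baek and Lee [6]. Achieving $\tilde O(\sqrt T)$ efficiently is posed as an open problem in [3].

Earlier black-box reductions need a learner that tolerates changing rewards [7], or they bound the quality of a final policy rather than the cost of finding it [8, 9].

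### New results

Theorems 1 and 3 determine the cost of reducing constrained learning to fixed-reward learning, up to an absolute constant. Theorem 2 removes the need to know $R$ when the objective is Lipschitz. For a fixed number of constraints, the consequences are as follows.

| Setting | Previous efficient bound | This paper |
|---|---|---|
| Tabular CMDP | $S^2A\sqrt T$ times span and Slater factors [3] | $\sqrt{HSAT}+HS^2A$ |
| Deterministic tabular CMDP | the same general bound | $HSA$ |
| Linear CMDP with $p$ features | $T^{2/3}$ [6] | $H\sqrt{p^3T}$ |
| Spacing, second price | $\sqrt T/(\bar c^3\rho^4)$ [1] | $\sqrt{T/(\bar c\rho)}$ |
| Spacing, first price, $\kappa$ contexts | open [1] | $\sqrt{\kappa T/(\bar c\rho)}$ |

Logarithmic factors are omitted. The parameter $H$ bounds the optimal bias span of every weighted reward. It differs from the spans used in [2, 3, 6] and can exceed them. However, it is finite in every finite weakly communicating MDP, including those with no optimal stationary constrained policy. In a communicating MDP one can take $H=2D$.

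As in [2, 3, 6], the horizon $T$ is known and the guarantees concern totals at time $T$. We do not optimize constants.

The algorithm draws on the center-of-gravity method, exponential weights on a convex body, and the dual view of Blackwell approachability [10, 11]. Cutting-plane methods also give offline primal solutions [12], by choosing mixture weights after seeing all the oracle's answers. Here the weights are the run lengths, so they must be committed online and cannot be withdrawn.

## 2. Model and main theorems

Let $Q=[-1,1]^d$ and $\Lambda=\{\lambda\ge0:\|\lambda\|_1\le1\}$. Each round $t\le T$ produces an observed payoff $x_t\in Q$.

A *reduction* divides time into consecutive *runs*. At the start of a run it chooses $\lambda\in\Lambda$ and starts a fresh copy of the base learner with reward $\lambda\cdot x_t$. It may end the run after any round. The environment is never reset.

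Let $g:\Lambda\to[-1,1]$ be an unknown continuous function with $g(0)=0$. In applications, $g(\lambda)$ is the optimal long-run average of $\lambda\cdot x_t$. Let $1\le R\le T$. An execution is **$(g,R)$-valid** if every run, with weight $\lambda$, length $n$ and total payoff $y$, satisfies
$$\lambda\cdot y\ge n\,g(\lambda)-R,\tag{A}$$
$$\lambda'\cdot y\le n\,g(\lambda')+R\qquad\text{for all }\lambda'\in\Lambda.\tag{B}$$

Condition (A) is the base learner's regret bound. Condition (B) is a property of the environment: no behavior beats the optimal average by much. Subject to these two conditions, the payoffs may be adversarial.

Call $m\in Q$ **attainable** if $\lambda\cdot m\le g(\lambda)$ for all $\lambda\in\Lambda$.

**Theorem 1 (reduction).** Let $M\subseteq Q$ be a compact convex set containing an attainable point, and let $f$ be continuous and concave on $M$. Let $f^*$ be the maximum of $f$ over the attainable points of $M$. There is a reduction, given $T,R,M,f$, with the following guarantee. On every $(g,R)$-valid execution it uses $O(d\log(2T/R))$ runs, and some $m\in M$ with $f(m)\ge f^*$ satisfies
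$$\sum_{t\le T}x_t\ \ge\ Tm-\Delta\mathbf 1,\qquad \Delta=O\big(dR\log(2T/R)\big).$$

For a CMDP, the payoff is the reward followed by the negated costs. The set $M$ encodes the cost thresholds and $f(m)=m_1$. Regret and every violation are then at most $\Delta$.

**Theorem 2 (unknown $R$).** Let $F:\mathbb R^d\to\mathbb R$ be concave, nondecreasing and 1-Lipschitz in $\|\cdot\|_\infty$. There is a reduction, given only $T$ and $F$, such that on every $(g,R)$-valid execution and for every attainable $m$,
$$T\,F(m)-T\,F\Big(\frac1T\sum_t x_t\Big)\le O\big(dR\log(2R)\log(2T)\big).$$

**Theorem 3 (optimality).** There is an absolute constant $c>0$ such that the following hold for every reduction, including randomized ones.

1. Let $d\ge2$, $R\ge2$ and $T/R\ge d^8$. There is an environment in which every execution is $(g,R)$-valid and $0$ is attainable, yet with probability at least $1/2$ some coordinate of $\sum_tx_t$ is at most $-c\,dR\log(T/R)$.
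2. If only (A) is required, then for $d=5$, $g\equiv0$ and integer $R$, some coordinate can be forced to be at most $-cR^{1/3}T^{2/3}$.

Thus a reduction that uses only the learner's regret bound cannot beat $T^{2/3}$. Condition (B) is what removes this barrier.

## 3. The core algorithm

Both upper bounds follow from one abstract game.

Let $\Omega_1\subset\mathbb R^k$ be a convex body. At the start of run $j$ we choose $w_j\in\Omega_j$. Each round reveals an affine *score* $\Omega_1\to[-1,1]$. Let $n_j$ be the length of run $j$, and let $s_j$ be the sum of its scores.

After any round, the run may be *interrupted* from outside. The run then ends, and the domain shrinks to a convex body $\Omega_{j+1}\subseteq\Omega_j\setminus\{w_j\}$. If the run is not interrupted, $\Omega_{j+1}=\Omega_j$.

We assume there are an unknown function $\Gamma:\Omega_1\to[0,\infty)$ and a point $w^\circ$ such that, for all $j$:

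- **(C1)** $w^\circ\in\Omega_j$, $\ \Gamma(w^\circ)=0$, and $\operatorname{vol}\Omega_j\ge\frac13\operatorname{vol}\Omega_1$.
- **(C2)** $s_j(w_j)\ge n_j\Gamma(w_j)-R$, and $s_j\le n_j\Gamma+R$ on $\Omega_1$.

The goal is to make the total score nearly nonnegative everywhere on the final domain.

### 3.1 Description

Let $\sigma$ be a small absolute constant, fixed in Lemma 6. Put $\varepsilon=\sigma/2000$. The algorithm uses a temperature $\theta\ge1/\varepsilon$.

It maintains the number $\tau$ of remaining rounds, the total score $Y$ so far, and a convex *forecast* $G$. These are updated only between runs. Initially $\tau=T$ and $Y=G=0$. Write $\Phi=Y+G$.

While $\tau\ge k\theta$, perform run $j$ as follows.

1. Let $\pi$ be the probability density on $\Omega_j$ proportional to $e^{-\Phi/\theta}$. Let $w_j$ be its centroid.
2. After $n$ rounds of the run, with total score $s$, put
$$\alpha=\frac n\tau,\qquad U(w)=\frac{(s+\alpha Y)(w)-(s+\alpha Y)(w_j)}{\theta}.$$
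End the run as soon as it is interrupted, or the standard deviation $\operatorname{sd}_\pi(U)$ reaches $\sigma$, or $n=\lfloor\varepsilon\tau/k\rfloor$. In the first two cases call the run *early*.
3. Update $Y\leftarrow Y+s$, $\ \tau\leftarrow\tau-n$, and
$$G\leftarrow(1-2\alpha)G+\max\{\alpha G,\ \alpha G(w_j)+s-s(w_j)\}.\tag{1}$$

Play the remaining rounds as one arbitrary run.

The idea is as follows. The run was forecast to earn $\alpha G$, and $U$ approximates the deviation from that forecast. Because $w_j$ is the centroid, this deviation increases $\int e^{-\Phi/\theta}$ only to second order. Rule (1) raises the forecast wherever the deviation is favorable, which decreases the integral to first order. Early runs therefore pay for themselves. Every other run uses an $\Omega(1/k)$ fraction of the remaining time.

**Computation.** The proofs allow two approximations. The point $w_j$ may be any point of $\Omega_j$ with
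$$|A(w_j)-\mathbb E_\pi A|\le\varepsilon\operatorname{sd}_\pi(A)\quad\text{for every affine }A.\tag{2}$$
The stopping test may use any estimate of $\operatorname{sd}_\pi(U)$ that is correct within a factor of 2.

With high probability, the empirical mean and covariance of polynomially many samples from $\pi$ meet both requirements. The density is log-concave and can be evaluated through (1), so it can be sampled in polynomial time from a membership oracle for $\Omega_j$ [13]. The domains used below have diameter $O(1)$ and contain a known ball of radius $\Omega(1/d)$. Testing membership is a convex program, and it is a linear program for CMDPs.

### 3.2 Analysis

Write $\operatorname{osc}$ for the maximum minus the minimum over $\Omega_1$. A subscript $j$ on $G$, $\tau$ or $\Phi$ denotes its value at the start of run $j$. Put $\alpha_j=n_j/\tau_j$ and define
$$E_1=0,\qquad E_{j+1}=(1-\alpha_j)E_j+2R,\qquad e_j=R+\alpha_jE_j.$$

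**Lemma 4.** Each $G_j$ is convex and satisfies $\operatorname{osc}G_j\le2\tau_j$ and $G_j\le\tau_j\Gamma+E_j$. Moreover,
$$s_j(w_j)-\alpha_jG_j(w_j)\ge-e_j,\tag{3}$$
and after $N$ runs,
$$\sum_{j\le N}e_j\le3RN,\qquad G(w^\circ)\le2RN,\qquad\Phi(w^\circ)\le3RN.\tag{4}$$

*Proof.* The first three claims hold for $G_1=0$. Since $\alpha\le1/2$, rule (1) preserves convexity.

Both arguments of the maximum in (1) have oscillation at most $2n$, so their maximum does too. The new oscillation is at most $(1-2\alpha)2\tau+2n=2(\tau-n)$.

By induction, $\alpha G\le n\Gamma+\alpha E$. By (C2), $s-s(w_j)\le n\Gamma-n\Gamma(w_j)+2R$. Hence both arguments of the maximum are at most $n\Gamma+\alpha E+2R$. The new forecast is therefore at most $(\tau-n)\Gamma+(1-\alpha)E+2R$.

Inequality (3) follows from (C2) and $\alpha G(w_j)\le n\Gamma(w_j)+\alpha E$.

Finally, $E_{N+1}+\sum_{j\le N}\alpha_jE_j=2RN$, and (C2) gives $Y(w^\circ)\le RN$. These imply (4). ∎

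In particular, $\operatorname{osc}\Phi\le2T$. Let $\phi$ be the minimum of $\Phi$ on the current domain $\Omega$, and put
$$\Psi=\frac{\Phi-\phi}\theta,\qquad Z=\int_\Omega e^{-\Phi/\theta}.$$

**Lemma 5.** For $0\le t<1$ we have $\mathbb E_\pi e^{t\Psi}\le(1-t)^{-k}$. If $\theta\le T$, then
$$e^{-2}(\theta/T)^k\ \le\ \frac{Z\,e^{\phi/\theta}}{\operatorname{vol}\Omega}\ \le\ 1.$$

*Proof.* Let $w_0$ minimize $\Psi$ on $\Omega$, and let $0<\nu\le1$. Convexity gives $\Psi(w_0+\nu(w-w_0))\le\nu\Psi(w)$. Changing variables,
$$\int_\Omega e^{-\nu\Psi}\le\nu^{-k}\int_\Omega e^{-\Psi}.$$
Taking $\nu=1-t$ gives the first claim. Taking $\nu=\theta/T$, so that $\nu\Psi\le2$, gives the lower bound on $Z$. The upper bound holds because $\Psi\ge0$. ∎

We use standard facts about log-concave distributions [13, §5]. Their affine images are log-concave. If a real random variable $X$ has a log-concave density, then for $t\ge0$,
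$$\Pr[X\ge\mathbb EX+t\operatorname{sd}(X)]\ge\frac1e-t,\qquad \Pr\big[|X|>t\sqrt{\mathbb EX^2}\big]\le e^{1-t}.\tag{5}$$

**Lemma 6 (one run).** Let $\sigma$ be a sufficiently small absolute constant. Then run $j$ increases $\log Z$ by at most $e_j/\theta+3\varepsilon$. If the run is early, the increase is at most $e_j/\theta-3\varepsilon$.

*Proof.* All expectations are under $\pi$.

*Step 1: the size of $U$.* Lemma 5 with $t=1/(2k)$ gives $\mathbb Ee^{\Psi/(2k)}\le2$, so $\mathbb E\Psi^2\le8k^2$. Therefore
$$\operatorname{sd}(Y)\le\operatorname{sd}(\Phi)+\operatorname{sd}(G)\le3k\theta+\tau\le4\tau.$$
One round thus changes $\operatorname{sd}(U)$ by at most $5/\theta\le\sigma$. Allowing for the factor-2 estimate, the final value $u=\operatorname{sd}(U)$ satisfies $u\le3\sigma$. If the standard deviation test ended the run, then also $u\ge\sigma/2$. By (2), $|\mathbb EU|\le\varepsilon u$.

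*Step 2: the change in $\Phi$.* Put
$$X=\frac{s-s(w_j)-\alpha(G-G(w_j))}\theta=U-\frac{\alpha(\Phi-\Phi(w_j))}\theta\ \ge\ U-\alpha\Psi.$$
Rule (1) says $G_{j+1}=(1-\alpha)G+\theta X^+$. Hence
$$\Phi_{j+1}-\Phi_j=\theta(X+X^+)+s(w_j)-\alpha G(w_j).$$

Let $V=U+U^+$. The map $x\mapsto x+x^+$ is nondecreasing and 2-Lipschitz, so $X+X^+\ge V-2\alpha\Psi$. By (3) and Cauchy–Schwarz,
$$\frac{Z_{j+1}}{Z_j}\le e^{e_j/\theta}\big(\mathbb Ee^{4\alpha\Psi}\big)^{1/2}I^{1/2},\qquad I=\mathbb E\big[\mathbf 1_{\Omega_{j+1}}e^{-2V}\big].$$
Since $\alpha\le\varepsilon/k$, Lemma 5 gives $\mathbb Ee^{4\alpha\Psi}\le(1-4\varepsilon)^{-1}\le e^{6\varepsilon}$. It remains to prove that $I\le1$ always, and that $I\le e^{-12\varepsilon}$ for early runs.

*Step 3: the first-order gain.* If $u=0$, then $U\equiv0$ and the estimates in this step are trivial. Otherwise, (5) gives $U\ge\mathbb EU+u/10$ with probability at least $1/4$. Thus
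$$\mathbb EV\ge-\varepsilon u+\tfrac14\big(u/10-\varepsilon u\big)\ge u/50.$$
For $\sigma\le1/50$, the tail bound in (5) gives $\mathbb E[U^2e^{4|U|}]\le Cu^2$ with an absolute constant $C$. Since $e^{-2V}\le1-2V+8U^2e^{4|U|}$,
$$I\le1-u/25+8Cu^2\le1-u/50$$
once $\sigma$ is small enough. So $I\le1$. If the standard deviation test ended the run, then $I\le1-\sigma/100\le e^{-20\varepsilon}$.

*Step 4: interruptions.* If the run was interrupted, a hyperplane separates $w_j$ from $\Omega_{j+1}$. By (2) and (5),
$$\pi(\Omega_{j+1})\le1-1/e+\varepsilon\le2/3.$$
The tail bound gives $\mathbb E|e^{-2V}-1|=O(\sigma)$. Hence $I\le3/4\le e^{-12\varepsilon}$ for small $\sigma$. ∎

**Lemma 7 (many runs).** Over any $N'\ge1$ consecutive runs at one temperature $\theta$, the minimum $\phi$ increases by at least
$$\theta\big(3\varepsilon N'-13k\log(eT/\theta)\big)-\sum_je_j,$$
where the sum is over those runs.

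*Proof.* A run that is not early has length at least $\varepsilon\tau/(2k)$. Every run starts with $\theta\le\tau\le T$. So at most $1+(2k/\varepsilon)\log(T/\theta)$ runs are not early.

By Lemma 6, the total increase in $\log Z$ is at most
$$\sum_je_j/\theta-3\varepsilon N'+6\varepsilon+12k\log(T/\theta).$$
By Lemma 5 and (C1), this increase is at least
$$-(\phi_{\rm end}-\phi_{\rm start})/\theta-k\log(T/\theta)-2-\log3.$$
Rearranging proves the lemma. ∎

**Proposition 8.** Assume (C1) and (C2).

1. With $\theta=3R/\varepsilon$, there are $O(k\log(2T/R))$ runs. The total score of all $T$ rounds is at least $-O(kR\log(2T/R))$ on the final domain.
2. Suppose instead that $\theta$ starts at $1/\varepsilon$ and doubles after every $N_0=\lceil13k\log(eT)/\varepsilon\rceil$ runs. Then the total score is at least $-O(kR\log(2R)\log(2T))$ on the final domain.

*Proof.* Suppose the loop ends after $N$ runs, at temperature $\theta$. Then $\tau<k\theta$, and Lemma 4 gives $G\le2RN+2\tau$. The last $\tau$ rounds score at least $-\tau$. So on the final domain, the total score is at least
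$$\phi-2RN-3k\theta.\tag{6}$$
Initially $\phi=0$. After any number $N$ of runs, (4) gives $\phi\le3RN$. If $N=0$, then (6) proves both parts, so assume $N\ge1$.

For part 1, Lemma 7 and (4) give
$$3RN\ \ge\ \phi\ \ge\ 6RN-13k\theta\log(eT/\theta).$$
This bounds $N$. Substituting the lower bound on $\phi$ into (6) bounds the score.

For part 2, call the runs at one temperature a *phase*. A completed phase at temperature $\theta$ increases $\phi$ by at least $2\varepsilon\theta N_0-\sum e_j$. The $i$th temperature is $2^{i-1}/\varepsilon$. So if $i$ phases are completed,
$$3RiN_0\ge2^iN_0-3RiN_0.$$
Thus $2^i\le6Ri$. It follows that $i=O(\log 2R)$, every temperature is $O(R\log 2R)$, and $N=O(N_0\log2R)$.

Summing Lemma 7 over all phases gives $\phi\ge-13k\theta\log(eT)-3RN$, where $\theta$ is the last temperature. Now apply (6). ∎

## 4. Proofs of Theorems 1 and 2

In both proofs $k=d+1$ and $w=(\lambda,b)$. Choosing $w_j=(\lambda_j,b_j)$ means running the base learner with weight $\lambda_j$.

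### Proof of Theorem 1

We maintain an optimistic target $J\ge f^*$, initially $\max_Mf$. Let $M_J=\{m\in M:f(m)\ge J\}$. The current domain is
$$\Omega(J)=\Big\{(\lambda,b):\lambda\in\Lambda,\ -2\le b\le\min_{m\in M_J}\lambda\cdot m\Big\}.$$
This is a convex body containing $(0,0)$. Its volume lies between $\operatorname{vol}\Lambda$ and $3\operatorname{vol}\Lambda$. The score of round $t$ is $(\lambda\cdot x_t-b)/3$.

Interrupt a run as soon as its length $n$ and total payoff $y$ satisfy
$$\gamma:=\frac{\lambda_j\cdot y+R}{n}<b_j.$$
In that case, replace $J$ by
$$J'=\max\{f(m):m\in M,\ \lambda_j\cdot m\le\gamma\}.$$

We check that this is a legal interruption.

- By (A), $\gamma\ge g(\lambda_j)$. The set defining $J'$ therefore contains every attainable point of $M$, so $J'\ge f^*$.
- That set is disjoint from $M_J$, because $w_j\in\Omega(J)$. So $J'<J$ and $\Omega(J')\subseteq\Omega(J)$.
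- The maximizer lies in $M_{J'}$ and satisfies $\lambda_j\cdot m<b_j$. So $w_j\notin\Omega(J')$.

Take $\Gamma(\lambda,b)=(g(\lambda)-b)^+/3$ and $w^\circ=(0,0)$. Then (C1) holds, and (B) gives the second half of (C2).

For the first half, consider $\lambda_j\cdot y-nb_j$ at the end of a run. By (A), it is at least $n(g(\lambda_j)-b_j)-R$. It is also at least $-R-2\ge-3R$, because the run was not interrupted one round earlier. Together these give $s_j(w_j)\ge n\Gamma(w_j)-R$.

Let $z=\sum_tx_t$. For the final $J$, Proposition 8(1) yields
$$\min_{\lambda\in\Lambda}\ \max_{m\in M_J}\ \lambda\cdot(z-Tm)\ge-\Delta.$$
By the minimax theorem, a single $m\in M_J$ works for every $\lambda$. Taking $\lambda$ to be each coordinate vector finishes the proof. ∎

### Proof of Theorem 2

Normalize $F(0)=0$. Use no interruptions and the fixed domain
$$\Omega=\Big\{(\lambda,b):\lambda\in\Lambda,\ -3\le b\le\min_{x\in Q}\big(\lambda\cdot x-F(x)\big)\Big\}.$$
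The upper limit on $b$ lies in $[-2,0]$. All supergradients of $F$ lie in $\Lambda$, so $F(x)=\min_\Omega(\lambda\cdot x-b)$ for $x\in Q$.

Let $g^*=\min_\Omega(g(\lambda)-b)$, attained at $w^\circ$. Then $g^*\ge F(m)$ for every attainable $m$.

Use the scores $(\lambda\cdot x_t-b-g^*)/5$ and put $\Gamma=(g(\lambda)-b-g^*)/5$. Adding a constant to the scores changes none of the algorithm's decisions, so it need not know $g^*$. Conditions (C1) and (C2) hold.

The minimum of the total score over $\Omega$ is $\frac T5\big(F(\frac1T\sum_t x_t)-g^*\big)$. Proposition 8(2) now proves the theorem. ∎

## 5. Proof of Theorem 3

### Part 1

The construction adapts the nested-interval and string-guessing lower bounds for convex optimization [14, 15].

Index the coordinates by $0,\dots,d-1$, and put $L=\lfloor\frac12\log_{16}(T/R)\rfloor\ge1$. Draw independent uniform signs $\chi_{i,l}$ for $1\le i<d$ and $1\le l\le L$. Set
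$$c_{i,0}=\tfrac12,\qquad c_{i,l}=c_{i,l-1}+\chi_{i,l}4^{-l}.$$
Define vectors $v_{i,l}\in Q$ by
$$\lambda\cdot v_{i,l}=4^{-l}\Big[\tfrac12\,4^{-l}\lambda_0-\chi_{i,l}\big(\lambda_i-c_{i,l-1}\lambda_0\big)\Big].$$
Let $K$ consist of these vectors and $0$, and let $g(\lambda)=\max_{v\in K}\lambda\cdot v$.

In a run with weight $\lambda$, the first $\lfloor R/2\rfloor$ payoffs are $-\mathbf 1$. If the run continues, call it *long*. All its later payoffs equal one maximizer of $\lambda\cdot v$ over $K$. Conditions (A) and (B) hold, and $0$ is attainable.

*A long run reveals few signs.* Given the earlier signs of coordinate $i$, the larger of the two possible values of $\lambda\cdot v_{i,l}$ is
$$u_{i,l}=4^{-l}\Big[\tfrac12\,4^{-l}\lambda_0+\big|\lambda_i-c_{i,l-1}\lambda_0\big|\Big]\ge0.$$
The triangle inequality gives $u_{i,l+1}\le u_{i,l}$.

The environment can therefore find a maximizer while exposing signs lazily. It keeps an exposed prefix for each $i$. Among the next unexposed pairs $(i,l)$, it takes one with the largest $u_{i,l}$. If an exposed vector has value at least $u_{i,l}$, it returns the best exposed vector. Otherwise it exposes $\chi_{i,l}$ and repeats. Once all signs are exposed, it returns any maximizer over $K$.

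Each exposure is the last one of its run with conditional probability at least $1/2$. So a long run exposes at most two signs in expectation. The vector $0$ is returned only after all $q=(d-1)L$ signs are exposed.

By Markov's inequality, with probability at least $1/2$ the first $\lfloor q/4\rfloor$ long runs do not expose all the signs. On this event, either there are at least $q/4$ long runs, or $0$ is never returned.

*The resulting loss.* Let $\lambda^*$ be the vector $(1,c_{1,L},\dots,c_{d-1,L})$, normalized to sum to 1. Since $\chi_{i,l}(c_{i,L}-c_{i,l-1})\ge\frac23\,4^{-l}$,
$$\lambda^*\cdot v_{i,l}\le-\frac{16^{-L}}{6d}.$$
Also $\lambda^*\cdot(-\mathbf 1)=-1$. On the event above,
$$\lambda^*\cdot\sum_tx_t\le-\min\Big\{\frac q4\Big\lfloor\frac R2\Big\rfloor,\ \frac{\sqrt{RT}}{6d}\Big\}.$$
Because $T/R\ge d^8$, both terms in the minimum are $\Omega(dR\log(T/R))$. Some coordinate of $\sum_t x_t$ is at most this weighted average. Averaging over the signs gives a fixed environment. ∎

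### Part 2

In a run with weight $\lambda$, choose a unit vector $v\in\mathbb R^2$ orthogonal to $(\lambda_1-\lambda_3,\lambda_2-\lambda_4)$. Choose its sign so that $v\cdot z\ge0$, where $z$ is the current total of the first two coordinates.

Output $(v,-v,-1)$ in the first $R$ rounds of the run and $(v,-v,0)$ afterwards. Then (A) holds with $g\equiv0$, and at the end $\|z\|_2^2\ge\sum_jn_j^2$.

If runs shorter than $R$ occupy at least half the time, the fifth coordinate is at most $-T/2$. Otherwise, let $N$ be the number of the other runs. The fifth coordinate is at most $-NR$, and one of the first four is at most $-T/\sqrt{8N}$. Finally, $\max\{NR,T/\sqrt{8N}\}=\Omega(R^{1/3}T^{2/3})$. ∎

## 6. Constrained MDPs

We use one concentration inequality for both applications.

**Lemma 9.** Let $h_t\in[0,H]$ be $\mathcal F_t$-measurable, and let $\xi_t\in[-H,H]$ be $\mathcal F_{t+1}$-measurable. Suppose
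$$\mathbb E[\xi_t+h_{t+1}-h_t\mid\mathcal F_t]\le0.$$
Suppose also that, for some $\nu>0$, either $\xi_t\le\nu$ for all $t$, or $\xi_t\ge-\nu$ for all $t$. Then for $L\ge1$, with probability at least $1-e^{-L}$,
$$\sum_{t\le n}\xi_t\le O\big(\sqrt{\nu HNL}+HL\big)\qquad\text{for all }n\le N.$$

*Proof.* Let $0<\eta\le1/(6H)$ and $X_t=\eta\xi_t-\eta^2H|\xi_t|$. Then
$$(1+X_t)(1+\eta h_{t+1})\le1+\eta(\xi_t+h_{t+1}).$$
Hence $(1+\eta h_{n+1})\prod_{t\le n}(1+X_t)$ is a nonnegative supermartingale. Also,
$$\log(1+X_t)\ge X_t-X_t^2\ge\eta\xi_t-3\eta^2H|\xi_t|.$$
By Ville's inequality, with probability at least $1-e^{-L}$ and for all $n$,
$$\sum_{t\le n}\xi_t\le H+L/\eta+3\eta H\sum_{t\le n}|\xi_t|.$$
Either one-sided bound gives $\sum|\xi_t|\le2\nu N+|\sum\xi_t|$. Since $3\eta H\le1/2$, a positive sum can be absorbed into the left side. Take $\eta=\min\{1/(6H),\sqrt{L/(\nu HN)}\}$. ∎

Consider an MDP with payoffs in $Q$. We say it has **span at most $H$**, where $H\ge2$, if for every $\lambda\in\Lambda$ the Bellman equation
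$$g(\lambda)+h_\lambda(s)=\sup_a\mathbb E\big[\lambda\cdot x+h_\lambda(s')\mid s,a\big]\tag{7}$$
has a solution with $0\le h_\lambda\le H$. Then $g(\lambda)$ is the optimal average reward. It is positively homogeneous and 1-Lipschitz in $\|\cdot\|_1$. The long-run expected average payoff of any policy is attainable.

A finite weakly communicating MDP has finite span. Indeed, $h_\lambda$ can be taken to be the bias of one of finitely many deterministic policies, and each such bias is linear in $\lambda$. If the diameter is $D$, the standard bound on the bias [16] gives $H=2D$.

**Proposition 10.** Suppose the MDP has span at most $H$. Suppose that for every $\lambda$ and every initial state, the base learner has $T$-round regret at most $R_0$ with probability $1-\delta/(3T)$. Then with probability $1-\delta$, the execution of any reduction is $(g,R)$-valid for
$$R=R_0+O\big(\sqrt{dHT\log(2T/\delta)}\big).$$
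In a deterministic MDP, the second term can be replaced by $H$.

*Proof.* Apply Lemma 9 with $\xi_t=\lambda\cdot x_t-g(\lambda)$, $h_t=h_\lambda(s_t)$ and $\nu=2$. Take a union bound over starting times and a $1/T$-net of $\Lambda$.

Under any policy, with probability $1-\delta/(3T)$, every interval then satisfies (B) with error
$$R_1=O\big(\sqrt{HTL}+HL\big),\qquad L=O(d\log(2T/\delta)).$$
The error never exceeds $2T$, so the term $HL$ can be dropped. In a deterministic MDP, telescoping (7) gives $R_1=H$.

For (A), imagine each run continued for $T$ rounds. With probability $1-2\delta/(3T)$, its total regret is at most $R_0$ and every suffix has regret at least $-R_1$. Every prefix then has regret at most $R_0+R_1$. Take a union bound over the at most $T$ runs. ∎

We use two known polynomial-time learners for known rewards in $[0,1]$. Both are applied to the reward $(1+\lambda\cdot x)/2$, and their bounds hold with high probability.

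- In tabular weakly communicating MDPs, the algorithm of Zamir, Zurek and Chen [17], given $H$, has regret $\tilde O(\sqrt{HSAT}+HS^2A)$. This improves to $\tilde O(HSA)$ for deterministic transitions. Without knowing $H$, it has regret $\tilde O(\sqrt{HSAT}+H^2S^3A)$.
- In linear MDPs with $p$ normalized features that satisfy the Bellman equation, the algorithm of Hong and Tewari [18], given $H$, has regret $\tilde O(H\sqrt{p^3T})$. Its running time is polynomial in $T,A,p$ and independent of the number of states.

Combining these with Proposition 10 and Theorem 1 gives the following.

**Corollary 11.** Consider a feasible weakly communicating CMDP with unknown transitions, a known reward, $d-1$ known costs, and span at most a known $H$. The benchmark is the best feasible history-dependent policy. In polynomial time and with high probability, regret and every constraint violation are at most:

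1. $\tilde O\big(d\sqrt{H(SA+d)T}+dHS^2A\big)$ in the tabular case;
2. $\tilde O(dHSA)$ in the deterministic tabular case;
3. $\tilde O\big(dH\sqrt{p^3T}+d^{3/2}\sqrt{HT}\big)$ when the transitions, reward and costs are linear in $p$ features.

For fixed $d$, diameter $D$ and $T\ge DS^3A$, part 1 is $\tilde O(\sqrt{DSAT})$. This matches the lower bound $\Omega(\sqrt{DSAT})$, which holds even without constraints [16]. Part 3 answers the question of [3], with $H$ as the span parameter.

Similarly, Theorem 2 gives regret $\tilde O\big(d\sqrt{H(SA+d)T}+dH^2S^3A\big)$ for its nonsmooth concave objectives in tabular MDPs, without knowledge of $H$.

## 7. Budgeted auctions with spacing objectives

We extend the model of [1] to general auction formats. In each round an i.i.d. input is drawn, consisting of a context and the competing bids. The bidder uses a rule $\beta\in\mathcal B$ that maps contexts to bids. The whole input is revealed after the round.

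The conversion probability and the payment are known $[0,1]$-valued functions of the rule and the input. Write $W(\beta)$ and $P(\beta)$ for their means. We assume that:

- both function classes have pseudo-dimension at most $\kappa$, where $\kappa\ge1$;
- $\mathcal B$ contains a rule that skips the auction;
- $\mathcal B$ contains a rule $\beta_1$ (bid 1) with $W(\beta_1)\ge\bar c$, where $\bar c$ is known.

A conversion $\ell$ rounds after the previous one earns $r(\ell)$. Here $r(0)=0$, and the increments $r(\ell)-r(\ell-1)\in[0,1]$ are nonincreasing. The budget is $B=\rho T$ with $\rho\le1$. Let $\mathrm{OPT}$ be the best expected reward of a budget-respecting policy that knows the input distribution.

**Theorem 12.** There is an algorithm that never exceeds the budget and, with high probability, earns at least
$$\mathrm{OPT}-\tilde O\Big(\sqrt{\frac{\kappa T}{\bar c\rho}}\Big).$$

For the contextual second-price auctions of [1], use the rules that bid $\min\{1,c/\mu\}$ when the conversion rate is $c$. They are nested, so $\kappa=1$. As observed in [1], they maximize the one-round Lagrangian among all rules. The proof uses the benchmark only through (7), so the guarantee holds against unrestricted policies.

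For first-price auctions with $\kappa$ contexts, take $\mathcal B$ to be all rules. Within each context, both functions are monotone in the bid, so the pseudo-dimension is at most $\kappa$.

*Proof.* Let $\ell_t$ be the time since the last conversion, and use the payoff
$$x_t=\big(\rho\,[r(\ell_t)-r(\ell_t-1)],\ -\text{payment}_t\big).$$
Over a completed gap between conversions, the increments sum to the reward for that gap. Put $H=4/\bar c$ and $L=C\kappa\log(2T/\delta)$, with $C$ a large constant.

*Step 1: the Bellman equation.* Fix $\lambda$. Write
$$u(\ell)=\lambda_1\rho\,[r(\ell)-r(\ell-1)],\qquad \ell^+=\min\{\ell+1,T\},\qquad \Pi(v)=\sup_\beta\big(vW(\beta)-\lambda_2P(\beta)\big).$$
This step needs only $W(\beta_1)\ge\bar c/2$. The function $\Pi$ is nondecreasing and 1-Lipschitz. It vanishes for $v\le0$ and satisfies $\Pi(v)\ge\bar cv/2-1$.

We seek a solution of
$$v_\ell=g-u(\ell)+v_{\ell^+}-\Pi(v_{\ell^+}),\qquad v_1=0.\tag{8}$$
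Given a trial value $v_T\ge0$, set $g=u(T)+\Pi(v_T)$ and recurse backwards. If $v_T=0$, then $v_1\le0$. If $v_T$ is chosen so that $g=\rho$, then $v_1\ge0$. By continuity, (8) has a solution with $0\le g\le\rho$.

Since $u$ is nonincreasing and $v-\Pi(v)$ is nondecreasing, backward induction gives $0=v_1\le\dots\le v_T$. Hence $\Pi(v_\ell)\le\Pi(v_T)\le\rho$, which implies $v_\ell\le H$. Therefore $h(\ell)=H-v_\ell$ solves (7).

Now $\lambda\cdot x_t-g(\lambda)\le\rho$. Lemma 9 with $\nu=\rho$, and the net argument of Proposition 10, give (B) with error $O(\sqrt{HBL}+HL)$.

*Step 2: a base learner.* The learner skips its first $n_0=\lceil64L/\bar c\rceil$ rounds. After $n=n_0,2n_0,4n_0,\dots$ rounds, it solves (8) with the empirical means $\hat W,\hat P$. For the next $n$ rounds it plays the resulting greedy policy. With high probability, $\hat W(\beta_1)\ge\bar c/2$ at each of these times.

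Let $\eta=\min\{1/4,\sqrt{HL/(\rho n)}\}$. The relative uniform convergence theorem of Li, Long and Srinivasan [19] gives, with high probability and for all $\beta$,
$$\hat W\ge(1-\eta)W-\frac L{\eta n},\qquad W\ge(1-\eta)\hat W-\frac L{\eta n}.$$
The same holds for $P$ and $\hat P$.

Label the true and empirical models 1 and 2, in either order. Let $v=v_{\ell^+}$ in model 1, and let $\beta$ attain $\Pi_1(v)$. (If the supremum is not attained, a $1/T$-maximizer suffices.) Then
$$\begin{aligned}vW_2&\ge(1-\eta)\big(\Pi_1(v)+\lambda_2P_1\big)-\frac{HL}{\eta n}\\&\ge\Pi_1(v)-\eta\rho+(1-2\eta)\lambda_2P_2-\frac{2HL}{\eta n}.\end{aligned}$$
Combining this with (8), the greedy policy of model 1 satisfies, in model 2,
$$\mathbb E_2\big[(1-2\eta)\lambda\cdot x+h_1(\ell')-h_1(\ell)\big]\ge g_1-\zeta,$$
where $\ell'$ is the next state and
$$\zeta=3\eta\rho+\frac{2HL}{\eta n}=O\Big(\sqrt{\frac{\rho HL}n}+\frac{HL}n\Big).$$
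Divide by $1-2\eta$. The function $\tilde h=h_1/(1-2\eta)$ takes values in $[0,2H]$ and satisfies
$$\mathbb E_2\big[\lambda\cdot x+\tilde h(\ell')-\tilde h(\ell)\big]\ge g_1-2\zeta.\tag{9}$$

Taking model 1 to be the true model, (9) shows that the empirical gain is at least $g(\lambda)-2\zeta$. Taking model 1 to be the empirical model, our policy therefore satisfies (9) with right side $g(\lambda)-4\zeta$.

Apply Lemma 9 with $\xi_t=g(\lambda)-4\zeta-\lambda\cdot x_t$, potential $2H-\tilde h$, and $\nu=\rho+4\zeta$. All these quantities are $O(H)$ because $n\ge n_0$. Every prefix of these $n$ rounds then has regret $O(\sqrt{HBL}+HL)$.

The skipped rounds cost at most $n_0=O(HL)$. Summing over the $O(\log T)$ values of $n$, both (A) and (B) hold with high probability for
$$R=\tilde O\big(\sqrt{\kappa B/\bar c}+\kappa/\bar c\big).$$

*Step 3: the hard budget.* Let $\Delta=\tilde O(R)$ be the bound of Theorem 1. We may assume $B>\Delta+n_0+H$, since otherwise the claimed regret exceeds $T\ge\mathrm{OPT}$.

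Summing (7) along any benchmark policy gives
$$\lambda_1\rho\,\mathrm{OPT}-\lambda_2B\le Tg(\lambda)+H\qquad\text{when }\|\lambda\|_1=1.$$
Since $g$ is nonnegative and homogeneous, the point
$$\frac{B-\Delta-n_0}{B+H}\cdot\frac{(\rho\,\mathrm{OPT}-H,\ -B-H)}T$$
is attainable.

Apply Theorem 1 with $f(m)=m_1$ and $M=\{m\in Q:Tm_2\ge-(B-\Delta-n_0)\}$. The total payment is at most $B-n_0$. Since $\rho\,\mathrm{OPT}\le B$, the increments sum to at least
$$\mathrm{OPT}-O\Big(\frac{\Delta+n_0+H}\rho\Big)=\mathrm{OPT}-\tilde O\Big(\sqrt{\frac{\kappa T}{\bar c\rho}}\Big).$$

Finally, override the last $n_0$ rounds by playing $\beta_1$. With high probability a conversion occurs in them, so all increments from earlier rounds are collected as reward. To respect the budget surely, skip whenever less than 1 remains. On the good event this never happens. ∎
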